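\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eset}{\varnothing}
\newcommand{\wh}{\widehat}

\title[Growth of Kazhdan--Lusztig polynomials]{Growth of Kazhdan--Lusztig polynomials of\\ infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(W,S)$ be an irreducible Coxeter system of finite rank. Barkley and Gaetz showed that the linear coefficients of its Kazhdan--Lusztig polynomials are bounded exactly when $W$ is finite or affine. In this article we settle the same question in every degree. For each $i\geq 1$, the coefficient of $q^i$ is bounded if $W$ is finite or affine. In all other cases its maximum over elements of length at most $n$ has order exactly $n^i$, and this order is reached on Bruhat intervals of bounded length. We also show that such growth is typical. For all but an exponentially small proportion of the elements $w$ of length $n$, the value $P_{e,w}(1)$ is exponential in $n$, and the coefficient of $q^i$ in $P_{e,w}$ equals $c(w)^i/i!$ up to any prescribed relative error, where $c(w)$ is the number of elements covered by $w$.
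\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Kazhdan--Lusztig polynomials \cite{KL} connect the combinatorics of a Coxeter group with representation theory and with the singularities of Schubert varieties; see \cite[Ch.~5]{BB} for an introduction. Their coefficients are nonnegative in every Coxeter group, by a theorem of B.~Elias and G.~Williamson \cite{EW}. If the group is allowed to vary, essentially nothing else can be said: P.~Polo \cite{Po} proved that every polynomial with nonnegative integer coefficients and constant term $1$ occurs in some symmetric group. This article is concerned with the opposite situation, in which an infinite Coxeter group $W$ of finite rank is fixed and the elements become long. Outside affine groups and a few special families, such as the universal Coxeter groups treated by M.~Dyer \cite{Dy88}, little is known about the size of the polynomials that appear.

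\smallskip

Recently, G.~Barkley and C.~Gaetz \cite[Theorem~1.3]{BG} proved that the coefficients of $q$ in the Kazhdan--Lusztig polynomials of an irreducible group $W$ are bounded if and only if $W$ is finite or affine. They produce elements with many lower covers in Bruhat order, and then apply Dyer's formula \cite{Dy97} for the linear coefficient. This leaves open the corresponding question for the coefficient of $q^i$ with $i\geq 2$, which they do not discuss, as well as the rate of growth, even for $i=1$. By Polo's theorem, no inequality valid in all Coxeter groups can pass from the linear coefficient to the higher ones. Our goal is to answer both questions.

\smallskip

In \S\ref{se:prelim}, we recall the geometry of walls and compare Kazhdan--Lusztig coefficients with the number of elements near the top of a Bruhat interval. This is already enough to bound every coefficient in affine type (Proposition~\ref{prop:affine}).

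In \S\ref{se:unbounded}, we prove our first main result: if $W$ is irreducible and neither finite nor affine, then the largest coefficient of $q^i$ in length at most $n$ has order $n^i$, and this order is attained on intervals whose length does not depend on $n$ (Theorem~\ref{thm:main}). The main step is to find a letter that may be kept or deleted, at arbitrarily many places of a reduced word independently, without the word ceasing to be reduced.

In \S\ref{se:generic}, we show that such letters occur with positive density in almost every element. This leads to our second main result: for a generic element $w$, each fixed coefficient of $P_{e,w}$ is asymptotically determined by the number of lower covers of $w$, while $P_{e,w}$ has degree linear in $\ell(w)$ and exponentially large value at $1$ (Theorem~\ref{thm:generic}). Some remaining questions are collected in \S\ref{se:open}.

\section{Walls, Bruhat order, and Kazhdan--Lusztig polynomials}\label{se:prelim}

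This section fixes notation, states the known results that we use, and disposes of the affine case. Throughout, $(W,S)$ is an irreducible Coxeter system with $S$ finite. We write $e$ for the identity, $\ell$ for the length function, $\leq$ for Bruhat order, and $\ell(x,y)=\ell(y)-\ell(x)$. A product $v_1\cdots v_k$ is \emph{reduced} if its length is $\sum_j\ell(v_j)$.

\subsection{Roots, half-spaces and walls}\label{ss:walls}

Let $V$ be the standard geometric representation of $W$, with bilinear form $B$ and root system $\Phi=\Phi^+\sqcup\Phi^-$, so that $B(\beta,\beta)=1$ for $\beta\in\Phi$. We call $W$ \emph{indefinite} if it is neither finite nor affine, that is, if $B$ is not positive semi-definite. In this case $|S|\geq 3$.

The \emph{half-space} of a root $\beta$ is
\[
H_\beta=\{w\in W\mid w^{-1}(\beta)\in\Phi^-\}.
\]
Its complement is $H_\beta^c=H_{-\beta}$, and $uH_\beta=H_{u(\beta)}$ for $u\in W$. For a half-space $H=H_\beta$ we write $t_H$ for the reflection in $\beta$; it exchanges $H$ and $H^c$. The partition $\{H,H^c\}$ is a \emph{wall}. A wall \emph{cuts} a subset of $W$ if it separates two elements of that subset.

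The number of walls separating $u$ from $v$ is $d(u,v)=\ell(u^{-1}v)$. A sequence $x_0,\dots,x_k$ is \emph{geodesic} if no wall separates more than one of the pairs $x_{j-1},x_j$. Thus $v_1\cdots v_k$ is reduced if and only if its partial products form a geodesic sequence. If $e\notin H$, then
\begin{equation}\label{eq:halfspace}
w\in H\iff t_Hw<w,\qquad\text{and}\qquad w\in H,\ wv\text{ reduced}\implies wv\in H .
\end{equation}
We need three standard facts; see \cite[\S2]{BH} and \cite[\S\S4.5, 4.7]{BB}.
\begin{enumerate}[(R1)]
\item If the wall of $\tau\in\Phi$ cuts both $H_\beta$ and $H_\beta^c$, then $|B(\tau,\beta)|<1$.
\item The set $\{B(\alpha,\beta)\mid\alpha,\beta\in\Phi\}\cap(-1,1)$ is finite.
\item If $\alpha,\beta\in\Phi^+$ and $B(\alpha,\beta)\leq-1$, then $H_\alpha\cap H_\beta=\eset$.
\end{enumerate}

\subsection{Kazhdan--Lusztig coefficients and the top of an interval}\label{ss:KL}

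For $x\leq y$, let $p_i(x,y)$ be the coefficient of $q^i$ in $P_{x,y}$, and put
\[
N_i(x,y)=\#\{z\in[x,y]\mid \ell(z,y)=i\},\qquad c(w)=N_1(e,w).
\]
Recall from \cite{KL} that $p_0(x,y)=1$, that $\deg P_{x,y}\leq(\ell(x,y)-1)/2$ if $x<y$, and that
\begin{equation}\label{eq:KL}
q^{\ell(x,y)}P_{x,y}(q^{-1})=\sum_{z\in[x,y]}R_{x,z}(q)\,P_{z,y}(q),
\end{equation}
where $R_{x,z}$ is monic of degree $\ell(x,z)$. Let $C'_w=q^{-\ell(w)/2}\sum_{x\leq w}P_{x,w}T_x$ be the bar-invariant basis of the Hecke algebra. Inequalities between polynomials or power series are meant coefficientwise. The following theorems hold in every Coxeter group.
\begin{itemize}
\item \emph{Positivity} \cite{EW}: the polynomials $P_{x,y}$ have nonnegative coefficients, and the structure constants of the basis $(C'_w)$ lie in $\mathbb N[q^{1/2},q^{-1/2}]$.
\item \emph{Monotonicity} \cite{BM,Pl}: if $x\leq z\leq y$, then $P_{z,y}\leq P_{x,y}$.
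\end{itemize}
We set
\[
h_w(q)=\sum_{x\leq w}q^{\ell(x)}P_{x,w}(q)=\sum_i h_i(w)q^i,\qquad W(q)=\sum_{x\in W}q^{\ell(x)}.
\]
The properties of $h_w$ below are familiar; we include the short proof.

\begin{lem}\label{lem:h}
Let $w\in W$ have length $n$.
\begin{enumerate}[(a)]
\item One has $h_i(w)=\sum_{z\leq w}p_{\ell(z,w)-i}(z,w)$. In particular $h_0(w)=1$, $h_1(w)=c(w)$ and $h_i(w)\geq N_i(e,w)$.
\item If $w=uv$ is reduced, then $h_w\leq h_uh_v$. In particular $h_w\leq(1+q)^n$.
\item For $x\leq w$ one has $P_{x,w}\leq P_{e,w}\leq h_w\leq W(q)P_{e,w}$. In particular
\[
0\leq h_i(w)-p_i(e,w)\leq\sum_{j=1}^i|S|^j\binom{n}{i-j}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The character $T_x\mapsto q^{\ell(x)}$ commutes with the bar involution and sends $C'_w$ to $q^{-n/2}h_w$. Hence $h_i(w)=h_{n-i}(w)$, which is the formula in (a). The rest of (a) follows from the degree bound and positivity. If $uv$ is reduced, then $C'_{uv}$ has coefficient $1$ in $C'_uC'_v$. Applying the same character and positivity gives (b), since $h_s=1+q$ for $s\in S$. Part (c) follows from positivity, monotonicity and (b).
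\end{proof}

\begin{lem}\label{lem:interval}
For $x\leq y$ and $i\geq1$,
\[
p_i(x,y)\geq N_i(x,y)-3^{\ell(x,y)}\sum_{j=0}^{i-1}\binom{\ell(y)}{j}.
\]
\end{lem}

\begin{proof}
If $s\in S$ and $zs<z$, then $R_{x,z}$ equals $R_{xs,zs}$ when $xs<x$, and equals $(q-1)R_{x,zs}+qR_{xs,zs}$ when $xs>x$. By induction on $\ell(z)$, the coefficients of $R_{x,z}$ are at most $3^{\ell(x,z)}$ in absolute value. Extracting the coefficient of $q^{\ell(x,y)-i}$ in \eqref{eq:KL} gives
\[
p_i(x,y)=\sum_{j=0}^{i}\ \sum_{z\in[x,y]}\bigl([q^{\ell(x,z)-(i-j)}]R_{x,z}\bigr)\,p_{\ell(z,y)-j}(z,y).
\]
For $j=i$ the inner sum is at least $N_i(x,y)$, because $R_{x,z}$ is monic. For $j<i$ its absolute value is at most $3^{\ell(x,y)}h_j(y)$, and $h_j(y)\leq\binom{\ell(y)}{j}$, by Lemma~\ref{lem:h}(a)--(b).
\end{proof}

\subsection{The affine case}\label{ss:affine}

If $W$ is affine and its associated finite root system has $D$ elements, then $c(w)\leq D$ for all $w\in W$ by \cite[Proposition~2.2]{BG}. This bounds all the coefficients.

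\begin{prop}\label{prop:affine}
If $W$ is affine, then $p_i(x,y)\leq D^{i(i+1)}$ for all $x\leq y$ and $i\geq 0$.
\end{prop}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $i\geq1$. By the degree bound, an element $z$ contributes to the sum in Lemma~\ref{lem:h}(a) for $h_i(y)$ only if $\ell(z,y)=i+j$ with $0\leq j<i$. There are at most $D^{i+j}$ such elements for each $j$, since Bruhat order is graded. As $D\geq2$, we get
\[
p_i(x,y)\leq h_i(y)\leq\sum_{j=0}^{i-1}D^{i+j}D^{j(j+1)}\leq 2D^{i^2+i-1}\leq D^{i(i+1)}.\qedhere
\]
\end{proof}

\section{Every coefficient is unbounded in indefinite type}\label{se:unbounded}

The purpose of this section is to prove our first main result.

\begin{thm}\label{thm:main}
Let $W$ be irreducible and indefinite. There is a constant $K$, depending only on $W$, with the following property. For each $i\geq1$ and all sufficiently large $n$, there exist $x\leq y$ such that
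\[
\ell(y)\leq n,\qquad \ell(x,y)=Ki,\qquad p_i(x,y)\geq\frac{1}{i!}\Bigl(\frac{n}{2K}\Bigr)^i .
\]
\end{thm}

The order $n^i$ is optimal, since $p_i(x,y)\leq\binom{\ell(y)}{i}$ by Lemma~\ref{lem:h}. Together with Proposition~\ref{prop:affine}, the theorem gives the following characterization. For $i=1$, the equivalence of (i) and (ii) is \cite[Theorem~1.3]{BG}.

\begin{cor}\label{cor:main}
Let $W$ be irreducible and fix $i\geq1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $W$ is finite or affine;
\item the numbers $p_i(x,y)$, for $x\leq y$ in $W$, are bounded;
\item for each $k$, the numbers $p_i(x,y)$ with $\ell(x,y)=k$ are bounded;
\item $\max\{p_i(x,y)\mid \ell(y)\leq n\}=o(n^i)$ as $n\to\infty$.
\end{enumerate}
\end{cor}

In view of Lemma~\ref{lem:interval}, we look for reduced words from which $i$ letters can be deleted in many ways. Two deletions that are separately harmless may together create a cancellation. In \S\ref{ss:separated}--\ref{ss:barriers} we construct elements that no cancellation can pass through, and in \S\ref{ss:switch} we find a deletable letter between two of them. The proof of the theorem is completed in \S\ref{ss:proofmain}.

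\emph{For the rest of the article, $W$ is assumed to be indefinite.}

\subsection{Strongly separated half-spaces}\label{ss:separated}

\begin{defi}
For half-spaces $H'$ and $H$, we write $H'\Subset H$ if $H'\subseteq H$ and no wall cuts both $H'$ and $H^c$.
\end{defi}

This relation is invariant under $W$, and $H'\Subset H$ is equivalent to $H^c\Subset H'^c$. It is the analogue for walls of strong separation in cube complexes \cite{BC,CS}, and is closely related to the rank-one isometries of \cite{CF}. We derive the existence statement we need from the following result of Dyer, Hohlweg and Ripoll.

\begin{prop}[{\cite[Proposition~6.4]{DHR}}]\label{prop:DHR}
There are positive roots $\gamma_1,\dots,\gamma_r$ spanning $V$ such that $B(\gamma_a,\gamma_b)<-1$ for all $a\neq b$.
\end{prop}

\begin{lem}\label{lem:triple}
There are half-spaces $A_1,A_2,A_3$, not containing $e$, such that $A_a\Subset A_b^c$ for all $a\neq b$.
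\end{lem}

The idea is that a wall crossing a nested chain of walls has small inner product with all the corresponding roots. Once these roots span $V$, only finitely many linear forms can occur, and we eliminate them one at a time by prolonging the chain.

\begin{proof}
Take $\gamma_1,\dots,\gamma_r$ as in Proposition~\ref{prop:DHR}, so that $r\geq3$, and let $t_a$ be the reflection in $\gamma_a$. By (R3) the half-spaces $H_{\gamma_a}$ are pairwise disjoint, and none contains $e$. It therefore suffices to find, for each $a$, a half-space $A_a\Subset H_{\gamma_a}$.

To a sequence of indices $a_1,\dots,a_k$ with consecutive terms distinct, associate the roots $\beta_j=t_{a_1}\cdots t_{a_{j-1}}(\gamma_{a_j})$. Since $t_aH_{\gamma_b}\subseteq t_aH_{\gamma_a}^c=H_{\gamma_a}$ for $b\neq a$, we have $H_{\beta_1}\supseteq\dots\supseteq H_{\beta_k}$. If the wall of a root $\tau$ cuts both $H_{\beta_k}$ and $H_{\beta_1}^c$, then it cuts each $H_{\beta_j}$ and its complement. By (R1),
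\begin{equation}\label{eq:small}
|B(\tau,\beta_j)|<1\qquad\text{for } j=1,\dots,k.
\end{equation}
So it is enough to find a sequence with $a_1=a$ for which no root $\tau$ satisfies \eqref{eq:small}.

Begin with a permutation $a_1,\dots,a_r$ of all the indices, with $a_1=a$. Then $\beta_1,\dots,\beta_r$ span $V$. By (R2), only finitely many linear forms $B(\tau,\cdot)$ satisfy \eqref{eq:small} for this sequence, and they are nonzero since $B(\tau,\tau)=1$. It remains to show that, given a nonzero linear form $f$, any sequence can be prolonged so that $|f(\beta_j)|\geq1$ for some $j$.

Let the sequence be $a_1,\dots,a_k$, and put $w=t_{a_1}\cdots t_{a_k}$ and $g=f\circ w$. Let $b\neq a_k$ and $b'\neq b$, and write $B(\gamma_b,\gamma_{b'})=-\cosh\lambda$ with $\lambda>0$. Prolonging by $b,b',b,b',\dots$ produces the roots
\[
w\Bigl(\frac{\sinh((m+1)\lambda)}{\sinh\lambda}\,\gamma_b+\frac{\sinh(m\lambda)}{\sinh\lambda}\,\gamma_{b'}\Bigr),\qquad m\geq0 .
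\]
The form $f$ is unbounded on these roots unless $g(\gamma_{b'})=-\exp(\lambda)\,g(\gamma_b)$. Suppose that this equality holds for every allowed pair $(b,b')$. Since $r\geq3$, for each $b\neq a_k$ we can choose $b'\notin\{a_k,b\}$, and the equalities for $(b,b')$ and $(b',b)$ force $g(\gamma_b)=0$. The equality for $(b,a_k)$ then gives $g(\gamma_{a_k})=0$. Hence $g=0$, a contradiction.
\end{proof}

\subsection{Barriers and simultaneous deletions}\label{ss:barriers}

\begin{defi}
An element $z\in W$ is a \emph{barrier} if there are half-spaces $H_1\Subset H_2\Subset H_3$ with $z\in H_1$ and $e\notin H_3$.
\end{defi}

Taking complements and translating shows that the inverse of a barrier is a barrier. A reduced product with a barrier among its factors is again a barrier, by translation.

\begin{lem}\label{lem:barrier}
If $z$ is a barrier and the products $uz$ and $zv$ are reduced, then $uzv$ is reduced.
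\end{lem}

\begin{proof}
The sequences $u^{-1},e,z$ and $e,z,zv$ are geodesic. Hence $u^{-1},e\in H_2^c$ and $z,zv\in H_1$. If $u^{-1},e,z,zv$ were not geodesic, some wall would separate both $u^{-1}$ from $e$ and $z$ from $zv$. It would cut $H_2^c$ and $H_1$, which is impossible.
\end{proof}

Fix a reduced word for $w$. A position is \emph{removable} if deleting its letter leaves a reduced word; there are exactly $c(w)$ removable positions. A set of removable positions is \emph{spread} if, strictly between any two of them, some string of consecutive letters represents a barrier. Subsets of spread sets are spread.

\begin{lem}\label{lem:spread}
Deleting a spread set of positions leaves a reduced word, and distinct spread sets give distinct elements of $W$.
\end{lem}

\begin{proof}
We prove the first assertion by induction on the size of the set, which we may assume is at least two. Write the word as $uzv$, where $z$ is a barrier lying between the last two positions of the set. Let $u'$ and $v'$ be the words left from $u$ and $v$ after the deletions. The word $u'zv$ is reduced by induction, and $uzv'$ is reduced because the last position is removable. By Lemma~\ref{lem:barrier}, $u'zv'$ is reduced.

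Suppose that spread sets $J\neq J'$ give the same element. Then $|J|=|J'|$. Let $j$ be the first position in which they differ, say $j\in J\setminus J'$, and let $s$ be its letter. Let $v$ and $v'$ be the elements represented by what remains to the right of $j$ after deleting $J$ and $J'$ respectively. Then $v=sv'$ and $\ell(v')=\ell(v)-1$. But deleting $J\setminus\{j\}$ leaves a reduced word, so $\ell(sv)=\ell(v)+1$. This is a contradiction.
\end{proof}

\subsection{A letter that can always be deleted}\label{ss:switch}

\begin{prop}\label{prop:switch}
There exist $s\in S$ and half-spaces $E'\Subset E$ and $F'\Subset F$, not containing $e$, such that:
\begin{enumerate}[(i)]
\item for all $a\in E$ and $b\in F$, both products $a^{-1}b$ and $a^{-1}sb$ are reduced;
\item every element of $F$ is a barrier.
\end{enumerate}
\end{prop}

We first find a single pair $a,b$ as in (i). The intervals used for this purpose are those of \cite[Theorems~1.2 and~1.3]{BG}, built here from strongly separated walls.

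\begin{lem}\label{lem:oneletter}
There are barriers $u,v$ and $s\in S$ such that $usv$ and $uv$ are reduced.
\end{lem}

\begin{proof}
Take $A_1,A_2,A_3$ from Lemma~\ref{lem:triple} and put $r_a=t_{A_a}$. Then $r_aA_b\Subset A_a$ for $a\neq b$. For a word $g=r_{a_1}\cdots r_{a_k}$ with $k\geq1$ and consecutive indices distinct, the half-spaces $D_j=r_{a_1}\cdots r_{a_{j-1}}A_{a_j}$ satisfy
\[
g\in D_k\Subset\dots\Subset D_1,\qquad e\notin D_1 .
\]
In particular $g\neq e$, so $r_1,r_2,r_3$ generate a free product of three groups of order two. Moreover, omitting the $j$th factor of $g$ gives $t_{D_j}g$, which is smaller than $g$ by \eqref{eq:halfspace}.

Let $\pi=r_1r_2r_3$ and $m\geq2$. For $0\leq j<m$ we obtain
\[
\pi^m>\pi^jr_1r_2\pi^{m-1-j}>\pi^jr_2\pi^{m-1-j}>\pi^{m-1}.
\]
Thus $[\pi^{m-1},\pi^m]$ has at least $m$ elements and length at most $\ell(\pi)$. By \cite[Lemma~2.3]{BG}, if a rank of a Bruhat interval, other than the top or bottom one, has $\rho$ elements, then each adjacent rank has at most $\rho(\rho-1)$ elements. It follows that $c(\pi^m)\to\infty$ as $m\to\infty$.

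Now let the $D_j$ be attached to $\pi^m$, and let $u$ be a prefix of a reduced word in $S$ for $\pi^m$. Suppose that $u\notin D_3$. Every wall separating $e$ from $u$ then cuts $D_3^c$, so it does not cut $D_4$. Such a wall separates $e$ from $\pi^m\in D_4$, hence also from $\pi^2\in D_4$. Therefore $\ell(u)\leq\ell(\pi^2)$. This shows that every prefix of length greater than $\ell(\pi^2)$ lies in $D_3$, and so is a barrier. The same argument for $\pi^{-1}=r_3r_2r_1$ shows that every suffix of length greater than $\ell(\pi^2)$ is a barrier. For large $m$, some removable position has more than $\ell(\pi^2)$ letters on each side, and this gives the required factorization $\pi^m=usv$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
Take $u,s,v$ from Lemma~\ref{lem:oneletter}, and choose half-spaces
\[
u^{-1}\in E\Subset E_2\Subset E_3,\qquad v\in F\Subset F_2\Subset F_3,\qquad e\notin E_3\cup F_3 .
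\]
Then (ii) holds. The half-spaces $E'=t_EE_2^c$ and $F'=t_FF_2^c$ satisfy $E'\Subset E$ and $F'\Subset F$, because $E_2^c\Subset E^c$ and $F_2^c\Subset F^c$.

To prove (i), let $\sigma\in\{e,s\}$. The sequence $u^{-1},e,\sigma,\sigma v$ is geodesic, so
\[
e,\sigma,\sigma v\notin E_3\qquad\text{and}\qquad u^{-1},e,\sigma\notin\sigma F_3 .
\]
The wall of $\sigma F_2$ separates $\sigma$ from $\sigma v$. It therefore cuts $E_3^c$, and so does not cut $E_2$. Since $u^{-1}\in E_2\setminus\sigma F_2$, we conclude that $E_2\cap\sigma F_2=\eset$.

Let $a\in E$ and $b\in F$. We check that the sequence $a,e,\sigma,\sigma b$ is geodesic by considering three kinds of walls.
\begin{itemize}
\item A wall that cuts $E$ does not cut $E_2^c$, which contains $e,\sigma,\sigma b$. It can separate only the first pair.
\item A wall that cuts $\sigma F$ does not cut $(\sigma F_2)^c$, which contains $a,e,\sigma$. It can separate only the last pair.
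\item Any other wall has $a$ on the same side as $u^{-1}$, and $\sigma b$ on the same side as $\sigma v$. It separates at most one pair, since $u^{-1},e,\sigma,\sigma v$ is geodesic.
\end{itemize}
Hence $a^{-1}\sigma b$ is reduced.
\end{proof}

From now on we fix $s,E,E',F,F'$ as in Proposition~\ref{prop:switch}. We call $z\in W$ a \emph{link} if $z\in F'$ and $z^{-1}\in E'$. Links are barriers. For each $v\in W$, choose an element $\wh v$ of maximal length in
\[
\{v,\ t_{F'}v,\ vt_{E'},\ t_{F'}vt_{E'}\}.
\]

\begin{lem}\label{lem:links}
~
\begin{enumerate}[(a)]
\item For every $v\in W$, the element $\wh v$ is a link.
\item If $z_1,\dots,z_m$ are links, then $z_1sz_2s\cdots sz_m$ is a reduced product and a link. Each of the displayed letters $s$ is removable.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by a reflection changes the length. So maximality gives $t_{F'}\wh v<\wh v$ and $\wh vt_{E'}<\wh v$, and (a) follows from \eqref{eq:halfspace}. If $z,z'$ are links, then $zsz'$ and $zz'$ are reduced by Proposition~\ref{prop:switch}, and $zsz'$ is a link by \eqref{eq:halfspace}. Part (b) follows by induction.
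\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}

Choose a link $z$ and put $K=\ell(z)+1$. For $m\geq i$, let
\[
y=(zs)^mz,\qquad x=(zs)^{m-i}z .
\]
These products are reduced by Lemma~\ref{lem:links}, so $x\leq y$, $\ell(x,y)=Ki$ and $\ell(y)<K(m+1)$. The $m$ displayed letters $s$ of $y$ form a spread set, because $z$ is a barrier. By Lemma~\ref{lem:spread}, deleting $i$ of them gives $\binom mi$ distinct elements of length $\ell(y)-i$. Each of these lies above $x$, as one sees by also deleting the factor $z$ that precedes each deleted letter. Hence $N_i(x,y)\geq\binom mi$, and Lemma~\ref{lem:interval} gives
\[
p_i(x,y)\geq\binom mi-3^{Ki}\sum_{j=0}^{i-1}\binom{K(m+1)}{j}=\frac{m^i}{i!}+O(m^{i-1}).
\]
The theorem follows on taking $m=\lfloor n/K\rfloor-1$.\qed

\section{The Kazhdan--Lusztig polynomial of a generic element}\label{se:generic}

The elements used in \S\ref{ss:proofmain} are periodic, but their behaviour is typical. We say that a property holds for \emph{generic} $w$ if, among the elements of length $n$, the proportion for which it fails is $O(\theta^n)$ for some $\theta<1$. Our second main result is the following.

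\begin{thm}\label{thm:generic}
Let $W$ be irreducible and indefinite.
\begin{enumerate}[(a)]
\item There is $\delta>0$ such that, for generic $w$,
\[
c(w)\geq\delta\,\ell(w),\qquad \deg P_{e,w}\geq\delta\,\ell(w),\qquad P_{e,w}(1)\geq\exp(\delta\,\ell(w)).
\]
\item Fix $i\geq1$ and $\epsilon>0$. For generic $w$,
\[
(1-\epsilon)\,\frac{c(w)^i}{i!}\leq p_i(e,w)\leq(1+\epsilon)\,\frac{c(w)^i}{i!}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
~
\begin{enumerate}
\item The orders of growth in (a) are optimal, since $c(w)\leq\ell(w)$, $\deg P_{e,w}\leq\ell(w)/2$ and $P_{e,w}(1)\leq2^{\ell(w)}$.
\item If $W$ is the Weyl group of a Kac--Moody group, then $c(w)$ is the number of Schubert divisors of the Schubert variety of $w$. Part (b) says that the local intersection cohomology at the base point has, in each fixed degree, about the dimension of a polynomial ring with one generator for each of these divisors.
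\end{enumerate}
\end{rem}

We show in \S\ref{ss:sites}--\ref{ss:rare} that the configuration of Proposition~\ref{prop:switch} occurs all along a generic element. The proof of the theorem is given in \S\ref{ss:proofgeneric}.

\subsection{Sites and their relative position}\label{ss:sites}

Put $G=sF$ and $G'=sF'$, so that $G'\Subset G$. Proposition~\ref{prop:switch}(i) implies that $E\cap G=\eset$ and $e\notin G$. As $e\notin E$, we have $E\subsetneq G^c$.

\begin{defi}
An element $g$ is a \emph{site} of $w$ if $e\in gE$ and $w\in gG$. It is a \emph{deep site} of $w$ if $e\in gE'$ and $w\in gG'$. We denote by $X$ the set of elements of $W$ that have no site.
\end{defi}

In other words, $g$ is a site of $w$ when $w=gsb$ with $g^{-1}\in E$ and $b\in F$. This product is then reduced, its letter $s$ is removable, and $w$ is a barrier. By \eqref{eq:halfspace}, if $g$ is a site of $w$ and $uwv$ is reduced, then $ug$ is a site of $uwv$. In particular, if a reduced product lies in $X$, then so do its factors.

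\begin{lem}\label{lem:nested}
There is a constant $\kappa$ such that, if $g,g'$ are deep sites of the same element and $d(g,g')>2\kappa$, then $(gG)^c\subseteq g'E$ or $(g'G)^c\subseteq gE$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of walls that have all of $E'$ on one side and all of $G'$ on the other. It is finite, and we take $\kappa=|\Omega|$. Let $g,g'$ be deep sites of $w$ with $d(g,g')>2\kappa$. Choose a wall $\tau\notin g\Omega\cup g'\Omega$ separating $g$ from $g'$. The sequences $e,g,w$ and $e,g',w$ are geodesic, so $\tau$ separates $e$ from $w$. Exchanging $g$ and $g'$ if necessary, we may assume that $e,g$ lie on one side of $\tau$ and $g',w$ on the other.

Since $\tau$ separates $e\in gE'$ from $w\in gG'$ and is not in $g\Omega$, it cuts $gE'$ or $gG'$. It cuts $(gE)^c$, which contains $g$ and $w$, so it does not cut $gE'$. Hence it cuts $gG'$, and so does not cut $(gG)^c$. Thus $(gG)^c$ lies entirely on the side of $g$.

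Likewise $\tau$ cuts $g'E'$ or $g'G'$. It cuts $(g'G)^c$, which contains $e$ and $g'$, so it does not cut $g'G'$. Hence it cuts $g'E'$, and $(g'E)^c$ lies entirely on the side of $g'$. Therefore $(gG)^c\cap(g'E)^c=\eset$.
\end{proof}

Set $C=\max(\ell(t_{E'}),\ell(t_{F'}))$.

\begin{lem}\label{lem:fewsites}
There is a constant $N$ such that every $w\in W$ has at most $N$ deep sites of the form $\wh v$ with $v\in X$.
\end{lem}

\begin{proof}
Let $N$ be $2C+1$ times the number of elements of length at most $2\kappa$. If $w$ has more than $N$ such deep sites, we can select $m=2C+2$ of them at pairwise distance greater than $2\kappa$.

Since $E\subsetneq G^c$, the inclusion $(gG)^c\subseteq g'E$ implies
\[
gE\subsetneq g'E,\qquad g'G\subsetneq gG,\qquad g'\in gG .
\]
By Lemma~\ref{lem:nested}, the selected sites can therefore be numbered $g_1,\dots,g_m$ so that the half-spaces $g_jE$ strictly increase, the half-spaces $g_jG$ strictly decrease, and $g_m\in g_jG$ for all $j<m$. Also $e\in g_jE$ for all $j$.

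Write $g_m=\wh v=bva$, with $v\in X$ and $\ell(a),\ell(b)\leq C$. At most $C$ walls separate $b$ from $e$, and at most $C$ walls separate $bv$ from $g_m$. Since $m-1>2C$, there is $j<m$ with $b\in g_jE$ and $bv\in g_jG$. Then $b^{-1}g_j$ is a site of $v$, contrary to $v\in X$.
\end{proof}

\subsection{Elements without sites are rare}\label{ss:rare}

Let $a_n$ and $x_n$ be the numbers of elements of length $n$ in $W$ and in $X$. Both sequences are submultiplicative. By Fekete's lemma, $\omega=\lim a_n^{1/n}\geq1$ exists and $a_n\geq\omega^n$ for all $n$.

The next proof follows the usual scheme for establishing a growth gap in the presence of a contracting element; see \cite{ACT,Ya}. Here Lemma~\ref{lem:fewsites} supplies the required control of multiplicities.

\begin{prop}\label{prop:gap}
The sequence $x_n\omega^{-n}$ tends to $0$ exponentially fast.
\end{prop}

\begin{proof}
For $m\geq1$, consider the map
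\[
X^m\longrightarrow W,\qquad (v_1,\dots,v_m)\longmapsto \wh v_1s\,\wh v_2s\cdots s\,\wh v_m .
\]
If $m\geq2$, then $\wh v_1$ is a deep site of the image, by Lemma~\ref{lem:links}. Given the image, there are at most $N$ possibilities for $\wh v_1$, and each determines the remaining product $\wh v_2s\cdots s\,\wh v_m$. Each $\wh v_j$ comes from at most four elements $v_j$. So the fibres of the map have at most $(4N)^m$ elements. The image has length at most $\sum_j(\ell(v_j)+2C+1)$. Hence, for $0<t<1/\omega$,
\[
\Bigl(\frac{t^{2C+1}}{4N}\sum_nx_nt^n\Bigr)^m\leq W(t)<\infty .
\]
As $m$ is arbitrary, $\sum_nx_nt^n\leq4Nt^{-2C-1}$. Letting $t$ increase to $1/\omega$ shows that $\sum_nx_n\omega^{-n}$ converges. Thus $x_n\omega^{-n}<1$ for some $n\geq1$, and submultiplicativity gives exponential decay.
\end{proof}

Choose a reduced word for each $w\in W$. Given $L\geq1$ and $w$ of length $n$, cut its word into $k=\lfloor n/L\rfloor$ consecutive \emph{blocks} of length $L$, followed by a remainder of length less than $L$. A block is \emph{bad} if the element it represents lies in $X$, and \emph{good} otherwise. Good blocks are barriers.

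\begin{cor}\label{cor:blocks}
For every $\eta\in(0,1)$ there is $L$ such that, for generic $w$, at most $\eta k$ of the $k$ blocks are bad.
\end{cor}

\begin{proof}
The number of elements of length $n$ with more than $\eta k$ bad blocks is at most $|S|^L\,2^k\,a_L^k\,(x_L/a_L)^{\eta k}$. Since $a_n\geq\omega^{kL}$ and $a_L\geq\omega^L$, their proportion is at most
\[
|S|^L\Bigl(2\,\frac{a_L}{\omega^L}\Bigl(\frac{x_L}{\omega^L}\Bigr)^{\eta}\Bigr)^k .
\]
The ratio $a_L/\omega^L$ grows subexponentially in $L$. By Proposition~\ref{prop:gap}, the quantity raised to the power $k$ is less than $1$ for large $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}\label{ss:proofgeneric}

Write $n=\ell(w)$, which we may assume to be large.

\smallskip

(a) Apply Corollary~\ref{cor:blocks} with $\eta=1/2$, so that a generic $w$ has at least $k/2$ good blocks. Replace the word of each good block by a reduced word of the form $gsb$, where $g$ is a site of that block. This yields a site of $w$, so the letter $s$ is removable in the whole word. Taking these letters in every other good block gives a spread set of size $m\geq k/4\geq n/(5L)$. In particular $c(w)\geq m$.

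By Lemmas~\ref{lem:spread} and~\ref{lem:h}(a), we have $h_w\geq(1+q)^m$. Put $t=1/(2|S|)$, so that $W(t)\leq2$. Lemma~\ref{lem:h}(c) gives
\[
P_{e,w}(1)\geq P_{e,w}(t)\geq\tfrac12\,h_w(t)\geq\tfrac12(1+t)^{n/(5L)} .
\]
Finally, let $\deg P_{e,w}=\rho n$, where $0<\rho\leq1/2$. By Lemma~\ref{lem:h},
\[
P_{e,w}(1)\leq\sum_{j\leq\rho n}\binom nj\leq\exp\bigl(n\rho(1-\log\rho)\bigr).
\]
Since $\rho(1-\log\rho)\to0$ as $\rho\to0$, the last two displays bound $\rho$ away from $0$. This proves (a).

\smallskip

(b) Let $\eta\in(0,1)$, take $L$ from Corollary~\ref{cor:blocks}, and suppose that $w$ has at most $\eta k$ bad blocks. These contain at most $\eta n$ positions. Write $c=c(w)$. The implied constants below depend only on $W$, $i$, $\eta$ and $L$.

\emph{Lower bound.} If no good block lies strictly between two positions, they differ by at most $\eta n+2L$. So at most $n^{i-1}(\eta n+2L)$ sets of $i$ removable positions fail to be spread. By Lemmas~\ref{lem:spread} and~\ref{lem:h}(a),
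\begin{equation}\label{eq:lower}
h_i(w)\geq\binom ci-n^{i-1}(\eta n+2L)\geq\frac{c^i}{i!}-\eta n^i-O(n^{i-1}).
\end{equation}

\emph{Upper bound.} Let $M=\lceil1/\eta\rceil$, and cut the word into consecutive pieces $v_1,\dots,v_m$ of length $ML$, the last one possibly shorter. Then $m\leq\eta n/L+1$. Consider a position that is removable in its piece and has a good block of that piece strictly on each side. Two applications of Lemma~\ref{lem:barrier} show that it is removable in $w$. A position without good blocks of its piece on both sides lies in a bad block, in the first or last good block of its piece, or in the remainder. Therefore
\[
\tilde c:=\sum_{j=1}^mc(v_j)\leq c+\eta n+2Lm+L\leq c+3\eta n+3L .
\]

By Lemma~\ref{lem:h}, we have $h_w\leq\prod_jh_{v_j}$, where $h_{v_j}=1+c(v_j)q+\cdots$ has coefficients at most $2^{ML}$. Expand the coefficient of $q^i$ in this product. The terms that use only constant and linear coefficients sum to at most $\tilde c^{\,i}/i!$. Every other term involves at most $i-1$ nonconstant factors, so these terms sum to $O(n^{i-1})$. Since $c,\tilde c\leq n$, we obtain
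\begin{equation}\label{eq:upper}
h_i(w)\leq\frac{\tilde c^{\,i}}{i!}+O(n^{i-1})\leq\frac{c^i}{i!}+3\eta n^i+O(n^{i-1}).
\end{equation}

By Lemma~\ref{lem:h}(c), $p_i(e,w)=h_i(w)+O(n^{i-1})$. Hence \eqref{eq:lower} and \eqref{eq:upper} give
\[
\Bigl|p_i(e,w)-\frac{c^i}{i!}\Bigr|\leq4\eta n^i
\]
for generic $w$. By (a), a generic $w$ also satisfies $c\geq\delta n$. Choosing $\eta\leq\epsilon\delta^i/(4\,i!)$ completes the proof.\qed

\section{Open problems}\label{se:open}

\subsection{The density of Bruhat covers}

Theorem~\ref{thm:generic} reduces the asymptotics of each fixed coefficient of $P_{e,w}$ to that of $c(w)$, for which we have only found the order of growth. Is there a constant $\mu>0$ such that, for every $\epsilon>0$, one has $|c(w)/\ell(w)-\mu|<\epsilon$ for generic $w$? If so, then for a uniformly random $w$ of length $n$, the polynomial $P_{e,w}(q/n)$ converges to $\exp(\mu q)$ in probability, coefficient by coefficient.

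\subsection{Extremal constants and coefficients of large degree}

We have not determined the best constant in Theorem~\ref{thm:main}. Does $n^{-i}\max\{p_i(x,y)\mid\ell(y)\leq n\}$ converge for every $i$, and how does the limit depend on $i$? It would also be interesting to describe, for generic $w$, the coefficients $p_i(e,w)$ with $i$ proportional to $\ell(w)$. By Theorem~\ref{thm:generic}(a) and Lemma~\ref{lem:h}, these account for almost all of $P_{e,w}(1)$.

\begin{thebibliography}{DHR16}

\bibitem[ACT15]{ACT}
G.~N. Arzhantseva, C.~H. Cashen, and J.~Tao.
Growth tight actions.
\emph{Pacific J. Math.}, 278:1--49, 2015.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter groups}, volume 231 of \emph{Graduate Texts in Mathematics}.
Springer, 2005.

\bibitem[BC12]{BC}
J.~Behrstock and R.~Charney.
Divergence and quasimorphisms of right-angled Artin groups.
\emph{Math. Ann.}, 352:339--356, 2012.

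\bibitem[BG26]{BG}
G.~T. Barkley and C.~Gaetz.
Bounded Bruhat intervals and affine Coxeter groups.
Preprint, arXiv:2606.16894, 2026.

\bibitem[BH93]{BH}
B.~Brink and R.~B. Howlett.
A finiteness property and an automatic structure for Coxeter groups.
\emph{Math. Ann.}, 296:179--190, 1993.

\bibitem[BM01]{BM}
T.~Braden and R.~MacPherson.
From moment graphs to intersection cohomology.
\emph{Math. Ann.}, 321:533--551, 2001.

\bibitem[CF10]{CF}
P.-E. Caprace and K.~Fujiwara.
Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups.
\emph{Geom. Funct. Anal.}, 19:1296--1319, 2010.

\bibitem[CS11]{CS}
P.-E. Caprace and M.~Sageev.
Rank rigidity for CAT(0) cube complexes.
\emph{Geom. Funct. Anal.}, 21:851--891, 2011.

\bibitem[DHR16]{DHR}
M.~Dyer, C.~Hohlweg, and V.~Ripoll.
Imaginary cones and limit roots of infinite Coxeter groups.
\emph{Math. Z.}, 284:715--780, 2016.

\bibitem[Dye88]{Dy88}
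M.~Dyer.
On some generalisations of the Kazhdan--Lusztig polynomials for ``universal'' Coxeter systems.
\emph{J. Algebra}, 116:353--371, 1988.

\bibitem[Dye97]{Dy97}
M.~Dyer.
On coefficients of $q$ in Kazhdan--Lusztig polynomials.
In \emph{Algebraic groups and Lie groups}, pages 189--194. Cambridge Univ. Press, 1997.

\bibitem[EW14]{EW}
B.~Elias and G.~Williamson.
The Hodge theory of Soergel bimodules.
\emph{Ann. of Math. (2)}, 180:1089--1136, 2014.

\bibitem[KL79]{KL}
D.~Kazhdan and G.~Lusztig.
Representations of Coxeter groups and Hecke algebras.
\emph{Invent. Math.}, 53:165--184, 1979.

\bibitem[Pla17]{Pl}
D.~Plaza.
Graded cellularity and the monotonicity conjecture.
\emph{J. Algebra}, 473:324--351, 2017.

\bibitem[Pol99]{Po}
P.~Polo.
Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups.
\emph{Represent. Theory}, 3:90--104, 1999.

\bibitem[Yan19]{Ya}
W.~Yang.
Statistically convex-cocompact actions of groups with contracting elements.
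\emph{Int. Math. Res. Not. IMRN}, (23):7259--7323, 2019.

\end{thebibliography}

\end{document}
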